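# Thermodynamic Length of Rare Losses in Microscopic Heat Engines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geometric theories of microscopic heat engines bound the mean and the variance of the dissipation within linear response. They do not say how rare a large loss can be made. We answer this question for jump processes and overdamped diffusions. For a given cycle of period $\tau$, the smallest attainable probability that the dissipated availability exceeds $a$ is $e^{-E\tau+o(\tau)}$, where $E$ is fixed by equating $a$ to a Finsler length $\mathcal L_E$ of the cycle. An explicit schedule attains this exponent and obeys a tail bound that holds at every duration, with no slow-driving or coarse-graining approximation. The known variance metric is the limit $E\to0$. For a harmonic trap we obtain the length and the schedule in closed form. The Carnot cycle, whose mean and variance can be minimized together, has no schedule that is optimal for all thresholds. The Otto cycle has one.

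*Introduction.—* In a colloidal heat engine [1,2], the loss in one cycle is a random quantity that can exceed the work the cycle should deliver. A reliable engine must make such events rare. This raises a question that low moments cannot settle: given a cycle and a time budget, how small can the probability of a prescribed loss be, and which schedule achieves it?

For the mean loss, the corresponding answer is given by the thermodynamic length [3–5]. Watanabe and Minami [6] found a second metric, $g^{(2)}_{\mu\nu}=2Tg^{(1)}_{\mu\nu}$, whose length bounds the variance of the dissipated availability by $(\mathcal L^{(2)})^2/\tau$ from below. They also showed that one schedule minimizes both moments in the Brownian Carnot cycle. The theory was recently extended to systems with several relaxation times [7]. Related constructions treat the work variance [8], the leading skewness through a cubic Finsler metric [9], and nonadiabatic corrections to counting statistics [10]. All of these are expansions in the driving speed. Gaussian approximations fail in the tails even for slow driving [11,12], where cumulants of every order contribute. Thermodynamic length has also been used to maximize the probability of second-law violations [13], which is a different problem from suppressing exponentially rare losses.

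Here we construct a family of lengths that determines the optimal tail at every threshold, and we prove matching upper and lower bounds. The ingredients we borrow are the Donsker–Varadhan functional [14], the adiabatic eigenvalue picture of large deviations [15,16], Wu's $L^2$ method for time-homogeneous concentration inequalities [17] (see also [18]), and the change of measure used for periodically driven processes [19]. What is new is the solution of the optimization problem, the finite-time bound attached to it, and the classification of cycles that admit a simultaneous optimum.

*Setup.—* We set $k_B=1$. The mechanical parameter and the bath temperature, $\lambda_\mu=(\lambda_w,T)$, follow a closed path $\lambda_\mu(s)$, $0\le s\le1$, made of finitely many smooth strokes. A prime denotes $d/ds$, and $T_c>0$ is the lowest temperature on the path. At fixed $s$, the working substance has a generator $L_s$ in detailed balance with $\pi_s\propto e^{-H/T}$. We treat three classes:

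- **(J)** a jump process on a finite connected graph, with smooth positive rates $r_{xy}$ on its edges;
- **(D)** an overdamped diffusion with friction $\gamma$ and smooth $H$, in a periodic box of any dimension;
- **(P)** an overdamped particle on the line with $H=\lambda_w|q|^k/k$, where $\lambda_w>0$ and $k\ge2$.

A schedule is specified by $dt=m(s)\,ds$. The function $m$ is piecewise continuous, bounded, and bounded away from zero. The period is $\tau=\int_0^1m\,ds$.

The generalized forces are $X_w=-\partial H/\partial\lambda_w$ and $X_u=-\ln\pi_s$, and $\Delta X_\mu$ are their deviations from the equilibrium means. With the work $W=\oint X_w\,d\lambda_w$ and the effective energy input $U=-\oint X_u\,dT$, the dissipated availability along a trajectory $x_t$ is

$$
A=U-W=\int_0^\tau dt\,\dot s\,Y_s(x_t),\qquad Y_s\equiv-\Delta X_\mu\lambda_\mu'=-T\,\partial_s\ln\pi_s .\tag{1}
$$

The equilibrium means drop out because they form the differential of the free energy.

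Equation (1) involves two conventions. It omits the end-point term of $\int T\,dS$, which does not accumulate and is also absent from the per-cycle variance of Ref. [6]. It uses the equilibrium form of the entropy, as Refs. [6,7] do when evaluating their metrics; Sec. F of the Supplemental Material discusses the stochastic entropy.

We write $A_N$ for the total over $N$ consecutive cycles. The first cycle starts from $\pi_0$, and no equilibration is assumed afterwards.

*Thermodynamic length of rare losses.—* For a probability density $n$, the Donsker–Varadhan functional is

$$
I_s(n)=\mathcal D_s\big(\sqrt{n/\pi_s}\big),\qquad \mathcal D_s(f)\equiv-\langle fL_sf\rangle_{\pi_s}.\tag{2}
$$

It is the rate at which the probability of mimicking $n$ instead of $\pi_s$ decays in time. For a rate $E\ge0$, we define

$$
F_E(s)\equiv\sup\{\langle Y_s\rangle_n:\ I_s(n)\le E\},\qquad \mathcal L_E\equiv\int_0^1F_E(s)\,ds .\tag{3}
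$$

As a function of $\lambda_\mu'$, $F_E$ is nonnegative, convex, and positively homogeneous of degree one. It is therefore a Finsler metric, possibly degenerate and asymmetric, and $\mathcal L_E$ depends only on the oriented path.

As a function of $E>0$, $F_E$ is concave, nondecreasing, and differentiable (Sec. A). It is dual to the largest eigenvalue $\Lambda_s(c)$ of $L_s+cY_s$. For $c>0$ and $E>0$,

$$
\Lambda_s(c)=\sup_{E'\ge0}\,[cF_{E'}(s)-E'],\qquad F_E(s)=\inf_{c>0}\frac{\Lambda_s(c)+E}{c}.\tag{4}
$$

The length rises from $0$ to $\mathcal L_\infty=\int\sup_xY_s\,ds$, which no trajectory can exceed. For $0<a<\mathcal L_\infty$, we define $E=E(a)$ and a normalized schedule by

$$
\mathcal L_E=a,\qquad \hat m_E(s)\equiv\frac{\partial_EF_E(s)}{\partial_E\mathcal L_E}.\tag{5}
$$

Our main result consists of two bounds.

**(i) Finite-time guarantee.** For every $\tau_0>0$, every $N$, and every schedule with $m\ge\tau_0\hat m_E$,

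$$
P(A_N\ge Na)\le\exp\Big[-N\Big(E\tau_0-\frac{a}{2T_c}\Big)\Big].\tag{6}
$$

**(ii) Converse.** Fix $E'>E$ and $\delta>0$. There is a constant $C$, independent of $N$, $\tau$, and the schedule, such that every schedule with $m\ge\delta$ satisfies

$$
P(A_N\ge Na)\ge\exp\big[-N(E'\tau+C)-C\sqrt{N\tau}\,\big].\tag{7}
$$

The speed cap $1/\delta$ is arbitrary and may far exceed every relaxation rate. Choosing $m=(\tau-\delta)\hat m_E+\delta$ in (i), we obtain for each fixed $N$ and $\delta$

$$
\boxed{\ \lim_{\tau\to\infty}\Big[-\frac1{N\tau}\ln\ \inf_{m\ge\delta}P(A_N\ge N\mathcal L_E)\Big]=E\ }\tag{8}
$$

where the infimum is over schedules of period $\tau$. In practical terms, a time $\tau_0=[\ln(1/\varepsilon)+a/2T_c]/E(a)$ keeps the loss of one cycle below $a$ with probability at least $1-\varepsilon$. This time is asymptotically minimal as $\varepsilon\to0$.

We now prove (i). Let $\theta\ge0$, and let $\rho_t$ be the density of $x_t$ weighted by $e^{\theta A(t)}$, where $A(t)$ is the loss accumulated up to $t$. It obeys $\partial_t\rho=L_s^\dagger\rho+\theta\dot sY_s\rho$. Equation (1) gives $\partial_t\pi=-\dot sY_s\pi/T$. With $f=\rho/\pi$ and $\|f\|^2=\langle f^2\rangle_\pi$, it follows that

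$$
\frac12\frac{d}{dt}\|f\|^2=-\mathcal D_s(f)+\dot s\Big(\theta+\frac1{2T}\Big)\langle Y_sf^2\rangle_\pi\le\Lambda_s(\alpha/m)\,\|f\|^2,\tag{9}
$$

where $\alpha\equiv\theta+1/(2T_c)$. The inequality uses the Rayleigh–Ritz principle and the fact that $\Lambda_s(c)$ is nondecreasing for $c\ge0$. Since $\|f\|=1$ initially and $\langle f\rangle_\pi\le\|f\|$,

$$
\ln\langle e^{\theta A_N}\rangle\le N\int_0^1m\,\Lambda_s(\alpha/m)\,ds .\tag{10}
$$

In class (P), one first applies Eq. (9) with absorbing walls at $\pm R$ and then lets $R\to\infty$ by monotone convergence.

For later use, let $E=E(s)>0$ take a different constant value on each stroke. Set $a=\int F_{E(s)}ds$ and $m_*=\alpha\,\partial_EF_{E(s)}$. If $m\ge m_*$, concavity gives, for every $E'\ge0$,

$$
\alpha F_{E'}-mE'\le\alpha F_E+m_*(E'-E)-m_*E'=\alpha F_E-m_*E .
$$

By Eq. (4), the integrand of Eq. (10) is at most $\alpha F_E-m_*E$. Markov's inequality then yields

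$$
P(A_N\ge Na)\le\exp\Big[-N\Big(\int_0^1m_*E\,ds-\frac a{2T_c}\Big)\Big].\tag{11}
$$

This was derived for $\alpha\ge1/(2T_c)$. For smaller $\alpha$ it holds trivially, because $E\,\partial_EF_E\le F_E$ makes the right-hand side at least one. Taking $E$ constant and $\alpha=\tau_0/\partial_E\mathcal L_E$ proves Eq. (6).

Bound (ii) is proved in Sec. B. Its mechanism is that a fluctuation which pays the rate $E$ at every instant accumulates the loss $\mathcal L_E$, however the time is distributed along the path. The schedule $\hat m_E$ leaves no cheaper route to the same loss.

In classes (J) and (D), the argument also covers the efficiency. Let $\mathcal W$ be the quasistatic work and $Y^\eta=-\Delta X_w\lambda_w'-\eta\,\Delta X_uT'$. The event $W\le\eta U$ is the event $\int Y^\eta ds\ge(1-\eta)\mathcal W$. Define the length with $Y^\eta$ in place of $Y$, and bound the term $Y/2T$ in Eq. (9) by its maximum. Equations (6)–(8) then hold for this event, with $a/2T_c$ replaced by the constant $\int\sup_x(Y_s/2T)\,ds$. The case $\eta=0$ gives the optimal exponent for the probability that a cycle delivers no work.

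*Relation between $F_E$ and $g^{(2)}_{\mu\nu}$.—* Let $\chi=(-L_s)^{-1}Y_s$ have zero equilibrium mean. Perturbation theory gives $\Lambda_s(c)=b_2c^2+b_3c^3+O(c^4)$, with $b_2=\langle\chi Y_s\rangle_\pi$ and $b_3=\langle\chi^2Y_s\rangle_\pi$. The coefficient $b_2$ is the time integral of the equilibrium autocorrelation of $Y_s$, so $2b_2=g^{(2)}_{\mu\nu}\lambda'_\mu\lambda'_\nu$. Wherever $Y_s\not\equiv0$, Eq. (4) gives

$$
F_E=\sqrt{2E\,g^{(2)}_{\mu\nu}\lambda'_\mu\lambda'_\nu}+\frac{b_3}{b_2}E+O(E^{3/2}).\tag{12}
$$

Hence $E(a)\simeq a^2/[2(\mathcal L^{(2)})^2]$ for small $a$. This is the exponent of a Gaussian with the minimal variance $(\mathcal L^{(2)})^2/\tau$ of Refs. [6,7], and $\hat m_E$ tends to their constant-speed schedule. The next term is odd under reversal of the path and contains the three-time correlation studied in Ref. [9]. At a finite threshold, all orders are needed, and Eq. (3) sums them.

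*Application to Brownian cycles.—* For the power-law trap (P), introduce the compression rate and the relaxation rate,

$$
\kappa=[\ln(\lambda_w/T)]',\qquad \omega=\frac T\gamma\Big(\frac{\lambda_w}T\Big)^{2/k}.
$$

Scale invariance gives (Sec. C)

$$
F_E=T|\kappa|\,\psi_\pm(E/\omega),\tag{13}
$$

where $\pm$ is the sign of $\kappa$ and the functions $\psi_\pm$ depend only on $k$. Isentropic strokes have $\kappa=0$ and therefore zero length for every $E$.

For the harmonic trap, $\psi_\pm(e)=\sqrt{e(1+e)}\pm e$. In terms of the equilibrium position variance $\sigma=T/\lambda_w$,

$$
F_E=\sqrt{\gamma E(\lambda_w+\gamma E)}\;|\sigma'|-\gamma E\,\sigma' .\tag{14}
$$

The last term is a total derivative, so any cycle has

$$
\mathcal L_E=\oint\sqrt{\gamma E(\lambda_w+\gamma E)}\;|d\sigma|=\sqrt{2E}\oint\sqrt{1+\frac{\gamma E}{\lambda_w}}\;d\mathcal L^{(2)} .\tag{15}
$$

Thus, on every harmonic cycle of nonzero length, even the best tail is strictly heavier than the Gaussian of minimal variance. Far out it is exponential, with $E(a)\simeq a/(\gamma\oint|d\sigma|)$.

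The total derivative does affect the schedule. On the isotherms of a Carnot cycle, Eq. (5) becomes

$$
|\dot\lambda_w|\propto\frac1T\sqrt{\lambda_w+\gamma E}\,\Big(\sqrt{\lambda_w+\gamma E}\mp\sqrt{\gamma E}\Big)^2,\tag{16}
$$

with the upper sign for compression and the same constant on both strokes. The rule $|\dot\lambda_w|\propto\lambda_w^{3/2}$ of Ref. [6] is the limit $E\to0$. Protection against larger losses calls for slower compression and faster expansion.

We next ask when one schedule serves every threshold. As in Ref. [6], the fraction of the period spent on each stroke is prescribed. We assume that each stroke is either isentropic or has $\kappa\ne0$ throughout, and that at least one is of the second kind. In class (P), the following classification holds (Sec. D).

1. A single schedule attains the optimal tail exponent for all $a>0$ if and only if $\omega$ is constant on every non-isentropic stroke.
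2. That schedule is $m\propto T|\kappa|$ on each such stroke. It also minimizes the linear-response variance.
3. It never minimizes the linear-response mean.

The simultaneous optimum of Ref. [6] requires constant temperature, whereas the present one requires a constant relaxation rate. For the harmonic trap, $\omega=\lambda_w/\gamma$. The Carnot cycle therefore fails the test. The Otto cycle, with two strokes at fixed stiffness and two isentropes, passes it when the temperature is ramped linearly in time. No cycle of this class optimizes the mean together with all tails.

To see the size of the effect, consider the overdamped Carnot cycle with the parameters that Ref. [6] takes from the experiment [2]. They are $T_c=300$ K, $T_h=525$ K, $\gamma=8.4$ pN ms/μm, a hot expansion from $\lambda_{w,0}=20.0$ to $\lambda_{w,1}=6.2$ pN/μm, and a total isothermal time of $102$ ms.

For $E=0.1\ \mathrm{ms}^{-1}$, Eq. (15) gives $\mathcal L_E\simeq1.06\,T_c$ (Sec. E). The optimal schedule spends 73% of the isothermal time on compression, whereas the variance-optimal one spends 43%. At this finite duration, Eq. (6) guarantees $P(A\ge1.06\,T_c)<7\times10^{-5}$.

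For large thresholds, let $J_{\rm var}(a)$ be the tail exponent of the variance-optimal schedule per unit isothermal time. Then

$$
\liminf_{a\to\infty}\frac{E(a)}{J_{\rm var}(a)}\ge\frac{2\big(1+\sqrt{T_h/T_c}\big)}{1+\sqrt{\lambda_{w,1}/\lambda_{w,0}}}.\tag{17}
$$

This gain in the exponent exceeds $2$ for every Carnot cycle. For the parameters above, the right-hand side is $2.98$.

*Concluding remarks.—* The optimal exponent for the probability of a given loss is set by the length $\mathcal L_E$. This length extends the variance geometry to the whole upper tail, supplies the optimal schedule, and gives a guarantee at finite duration. It also shows that the simultaneous optimization of the Carnot cycle does not extend from the first two moments to the tails.

The proofs use reversible dynamics with variables that are even under time reversal. Underdamped particles, whose variance metric is known [7], and coherently driven quantum systems are not covered. The converse also excludes instantaneous jumps of the controls.

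---

## Supplemental Material

### A. Properties of the metric

The functional $I_s$ is convex and vanishes only at $\pi_s$, while $\langle Y_s\rangle_n$ is linear in $n$ and vanishes at $\pi_s$. Hence $F_E$ is concave and nondecreasing in $E$, with $F_0=0$.

The Rayleigh–Ritz principle reads $\Lambda_s(c)=\sup_n[c\langle Y_s\rangle_n-I_s(n)]$, which is the first relation of Eq. (4). The second follows because a concave nondecreasing function is the infimum of the lines of positive slope lying above it.

In classes (J) and (D), $Y_s$ is bounded. In class (P), it is bounded as a quadratic form by a multiple of $1+\mathcal D_s$ (Sec. C). Thus $F_E$ is finite. In all three classes, $L_s$ has a spectral gap that is uniform in $s$.

Inside the interval on which it is finite, $\Lambda_s(c)$ is a simple isolated eigenvalue and is therefore analytic [20]. If $Y_s\not\equiv0$, then $b_2>0$, so $\Lambda_s$ is not affine on any interval. Two distinct supporting slopes of $F$ at some $E>0$ would give $\Lambda_s(c)=cF_E-E$ on an interval of $c$. Hence $F_E$ is differentiable in $E$. If $Y_s\equiv0$, then $F_E\equiv0$.

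The uniform bound $\Lambda_s(c)\le Cc^2$ for small $c$ gives $F_E\le C'\sqrt E$ for small $E$.

On each stroke, $F_E(s)$ is jointly continuous in $E$ and $s$. In classes (J) and (D), this holds because $\pi_s$ and $\mathcal D_s$ at nearby values of $s$ agree up to factors tending to one, and $Y_s$ is uniformly continuous. In class (P), it follows from Eq. (13). Derivatives of differentiable concave functions converge when the functions do, so $\partial_EF_E$ is also continuous in $s$ for $E>0$. Finally, $0\le\partial_EF_E\le F_E/E$ justifies differentiation under the integral defining $\mathcal L_E$.

### B. Lower bound for an arbitrary schedule

Let $E(s)\ge0$ be bounded and piecewise continuous, let $\bar a=\int F_{E(s)}ds$, and fix $\epsilon,\delta>0$. We prove that every schedule with $m\ge\delta$ satisfies

$$
P\big(A_N\ge N(\bar a-\epsilon)\big)\ge\exp\Big[-N\int_0^1mE\,ds-CN-C\sqrt{N\tau}\Big].\tag{S1}
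$$

Constants in this section may depend on the model, the path, $E(\cdot)$, $\epsilon$, and $\delta$. They do not depend on $m$ or $N$. Equation (7) is the case $E(s)=E'$ and $\epsilon=\mathcal L_{E'}-a>0$.

**Step 1: trial densities.** We construct a continuous, piecewise smooth family $n_s$ such that

$$
n_0=n_1=\pi_0,\qquad I_s(n_s)\le E(s),\qquad\int_0^1\langle Y_s\rangle_{n_s}ds\ge\bar a-\epsilon/2 .\tag{S2}
$$

The ratio $n_s/\pi_s$ will be smooth in $x$ and bounded above and away from zero. In class (P), it will be independent of $q$ outside a fixed compact set.

Split $[0,1]$ into intervals on which the path is smooth and $E$ is continuous. At a point $s_0$ with $E(s_0)>0$, choose a density with

$$
I_{s_0}<E(s_0),\qquad\langle Y_{s_0}\rangle>F_{E(s_0)}-\epsilon/4 .
$$

Mixing a near-maximizer with a little $\pi_{s_0}$ makes the first inequality strict. By approximation in the form norm, we may take this density proportional to $h^2\pi_{s_0}$, with $h$ smooth, strictly positive, and constant outside a compact set. If $E(s_0)=0$, take $h=1$.

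By continuity, the normalized density $h^2\pi_s/\langle h^2\rangle_{\pi_s}$ satisfies $I_s\le E(s)$ and $\langle Y_s\rangle>F_{E(s)}-\epsilon/4$ for $s$ near $s_0$. Combine finitely many of these densities with a smooth partition of unity in $s$. Convexity preserves both inequalities.

Finally, interpolate to $\pi_s$ by convex combination near the ends of each interval. If these end regions are short enough, the integral decreases by at most $\epsilon/4$. This gives Eq. (S2).

**Step 2: a process with these marginals.** We define a Markov process with law $Q$ whose density at time $t$ is exactly $n_{s(t)}$, repeating the construction in every cycle.

In class (J), choose bounded flows $j_{xy}(s)\ge0$ on a spanning tree with $\sum_y(j_{yx}-j_{xy})=n_x'$. Use the rates $\tilde r_{xy}=K_{xy}/n_x$, where

$$
K_{xy}=\sqrt{n_xr_{xy}\,n_yr_{yx}}+\dot s\,j_{xy}.
$$

The first term is symmetric in $x$ and $y$, so $n_{s(t)}$ solves the master equation. The local relative-entropy rate is

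$$
\ell_t(x)=\sum_y\big[\tilde r_{xy}\ln(\tilde r_{xy}/r_{xy})-\tilde r_{xy}+r_{xy}\big].
$$

At $\dot s=0$, the logarithms cancel in pairs in $\langle\ell_t\rangle_n$. What remains is $\frac12\sum_{xy}(\sqrt{n_xr_{xy}}-\sqrt{n_yr_{yx}})^2=I_s(n_s)$.

In classes (D) and (P), let $D=T/\gamma$ and solve $n_s'+\nabla\cdot(n_sv_s)=0$ for $v_s$. In the periodic box, take $v_s$ to be a gradient. The equation is then uniformly elliptic, and $v_s$ is bounded. On the line, take $v_s=-n_s^{-1}\int_{-\infty}^qn_s'$. This is $O(1+|q|)$, because $n_s\propto\pi_s$ at large $|q|$. Add to the original drift the field

$$
u=D\nabla\ln(n_s/\pi_s)+\dot s\,v_s .
$$

The resulting diffusion does not explode, and $n_{s(t)}$ solves its Fokker–Planck equation. Here $\ell_t=|u|^2/4D$, whose mean at $\dot s=0$ is again $I_s(n_s)$.

In every class, $0\le\dot s\le1/\delta$ implies

$$
\langle\ell_t\rangle_{n_s}\le I_s(n_s)+C\dot s,\qquad\langle\ell_t^2\rangle_{n_s}\le C .\tag{S3}
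$$

**Step 3: the likelihood ratio.** By Girsanov's formula,

$$
R\equiv\ln\frac{dQ}{dP}=\int_0^{N\tau}\ell_t(x_t)\,dt+M,
$$

where $M$ is a $Q$-martingale. Its variance grows at the rate $\sum_{xy}K_{xy}\ln^2(\tilde r_{xy}/r_{xy})$ or $\langle|u|^2\rangle_n/2D$, both of which are bounded. Equations (S2) and (S3) give

$$
\langle R\rangle_Q\le N\int_0^1mE\,ds+CN .\tag{S4}
$$

To bound the variance of the time integral, fix $t_1$ and set $g_t(x)=\langle\ell_{t_1}(x_{t_1})\mid x_t=x\rangle_Q$ for $t\le t_1$. Since $g_t(x_t)$ is a martingale,

$$
\frac d{dt}\mathrm{Var}_{n}(g_t)=\sum_{xy}K_{xy}[g_t(y)-g_t(x)]^2\quad\text{or}\quad2D\langle|\nabla g_t|^2\rangle_n .
$$

Either expression is at least $2c\,\mathrm{Var}_n(g_t)$ for a fixed $c>0$. In class (J), the reason is that $K_{xy}$ is bounded below on a connected graph. In the diffusive classes, $n_s/\pi_s$ is bounded above and below, so $n_s$ inherits the Poincaré inequality of $\pi_s$.

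It follows that the covariance of $\ell_t(x_t)$ and $\ell_{t_1}(x_{t_1})$ is at most $Ce^{-c|t-t_1|}$ in modulus. Therefore $\mathrm{Var}_QR\le CN\tau$.

**Step 4: return to the physical process.** By Eq. (S2), $\langle A_N/N\rangle_Q\ge\bar a-\epsilon/2$. By the Cauchy–Schwarz inequality, $\langle(A_N/N)^2\rangle_Q\le\int\langle Y_s^2\rangle_{n_s}ds\le C$. Cantelli's inequality then gives

$$
Q(A_N/N\ge\bar a-\epsilon)\ge\frac{\epsilon^2}{\epsilon^2+4C}\equiv2p .
$$

By Chebyshev's inequality, $R$ exceeds $R_*=\langle R\rangle_Q+\sqrt{\mathrm{Var}_QR/p}$ with $Q$-probability at most $p$. The event $G=\{A_N/N\ge\bar a-\epsilon,\ R\le R_*\}$ thus has $Q(G)\ge p$, and

$$
P(G)=\langle e^{-R}\mathbf 1_G\rangle_Q\ge p\,e^{-R_*}.
$$

Together with Eq. (S4) and the variance bound, this proves Eq. (S1).

### C. Scale-invariant trap

Set $z=(\lambda_w/T)^{1/k}q$ and $\xi=(|z|^k-1)/k$. Then

$$
Y_s=T\kappa\,\xi,\qquad L_s=\omega\big(\partial_z^2-\mathrm{sgn}(z)|z|^{k-1}\partial_z\big),
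$$

which proves Eq. (13). For a density $n(z)$, integration by parts gives

$$
\frac{I_s(n)}\omega=\int(\partial_z\sqrt n)^2dz+\Big\langle\frac{|z|^{2k-2}}4-\frac{k-1}2|z|^{k-2}\Big\rangle_n .\tag{S5}
$$

The potential in Eq. (S5) is confining, so the spectrum is discrete. Since $2k-2\ge k$, this potential controls $\xi$, which is the form bound used in Sec. A.

The function $\psi_+$ is unbounded. The function $\psi_-$ approaches $1/k$ without reaching it, since concentrating $n$ at $z=0$ makes Eq. (S5) diverge. Being concave, both have strictly positive derivatives.

For the small-$E$ expansion, we use two identities: $L_sz^2=-2k\omega\xi$ and $\langle\xi g\rangle_\pi=\langle z\,\partial_zg\rangle_\pi/k$. In units with $T\kappa=\omega=1$, they give

$$
\chi=\frac{z^2-\langle z^2\rangle}{2k},\qquad b_2=\frac{\langle z^2\rangle}{k^2},\qquad b_3=\frac{\mathrm{Var}(z^2)}{k^3},
$$

where the moments are taken in equilibrium. Hence

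$$
\psi_\pm(e)=\frac2k\sqrt{\langle z^2\rangle\,e}\ \pm\ \frac{\mathrm{Var}(z^2)}{k\langle z^2\rangle}\,e+O(e^{3/2}).\tag{S6}
$$

The second coefficient is nonzero for every $k$.

For $k=2$, let $y=\langle z^2\rangle_n$. The uncertainty inequality $\int(\partial_z\sqrt n)^2dz\ge1/(4y)$ turns Eq. (S5) into $I_s/\omega\ge(y-1)^2/(4y)$, with equality for a centered Gaussian. The extreme values of $y$ allowed by $I_s/\omega\le e$ are therefore $y=1+2e\pm2\sqrt{e(1+e)}$. Since $\langle\xi\rangle_n=(y-1)/2$, we obtain $\psi_\pm(e)=\sqrt{e(1+e)}\pm e$.

Inserting $T\kappa=-\lambda_w\sigma'$ gives Eq. (14). Its derivative is

$$
\partial_EF_E=\gamma\,\frac{\big(\sqrt{\lambda_w+\gamma E}\pm\sqrt{\gamma E}\big)^2}{2\sqrt{\gamma E(\lambda_w+\gamma E)}}\,|\sigma'|,
$$

with the upper sign for compression. On an isotherm, $|\sigma'|=T|\lambda_w'|/\lambda_w^2$, and Eq. (16) follows.

### D. Simultaneous optimization

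Let $m=\tau\hat m$, with $\hat m$ independent of $\tau$. Label the non-isentropic strokes by $j$. Stroke $j$ has length $\mathcal L^j_E$ and takes a prescribed fraction $p_j>0$ of the period. Define the tail exponent

$$
J_{\hat m}(a)=\liminf_{\tau\to\infty}\Big[-\frac1\tau\ln P(A\ge a)\Big].
$$

**Optimal schedule for one threshold.** For $a>0$, minimize $\sum_jp_jE_j$ subject to $\sum_j\mathcal L^j_{E_j}\ge a$. This convex problem is feasible because the cycle contains a compression and $\psi_+$ is unbounded. At a minimizer, every $E_j$ is positive, because $\partial_E\mathcal L^j_E$ diverges at $E=0$. The minimizers are therefore characterized by

$$
\sum_j\mathcal L^j_{E_j}=a,\qquad p_j=\hat\alpha\,\partial_E\mathcal L^j_{E_j}\tag{S7}
$$

with a common multiplier $\hat\alpha>0$.

Set $\hat m_*=\hat\alpha\,\partial_EF_{E_j}$ on stroke $j$. This schedule has the prescribed durations. Equation (11) with $\alpha=\tau\hat\alpha$ gives $J_{\hat m_*}(a)\ge\sum_jp_jE_j$.

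Conversely, apply Eq. (S1) with $E(s)$ slightly above $E_j$ on stroke $j$ and zero on the isentropes. This gives $J_{\hat m}(a)\le\sum_jp_jE_j$ for every admissible $\hat m$. Thus $\hat m_*$ is optimal.

**Uniqueness.** Suppose that $\hat m$ differs from $\hat m_*$ on a set of positive measure within the non-isentropic strokes. The two functions have equal integrals there, so they are linearly independent. Hence there is a bounded, piecewise continuous $\zeta$, supported on these strokes, with

$$
\int\hat m_*\zeta\,ds>0>\int\hat m\,\zeta\,ds .
$$

Take $E(s)=E_j+\eta\zeta(s)$ with small $\eta>0$. The first inequality gives $\int F_{E(s)}ds>a$. Equation (S1) and the second inequality then give $J_{\hat m}(a)<\sum_jp_jE_j$. So $\hat m_*$ is the only optimal schedule on these strokes.

**Sufficiency.** If $\omega$ is constant on stroke $j$, Eq. (13) gives $\hat m_*\propto T|\kappa|$ there for every $E_j$. The normalization is fixed by $p_j$. If this holds on all non-isentropic strokes, one schedule is optimal for all $a$.

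**Necessity.** Suppose that $\hat m$ is optimal for all $a$. As $\hat\alpha$ ranges over small positive values in Eq. (S7), each $E_j$ ranges over an interval adjacent to zero. Uniqueness implies that, on stroke $j$ and for all small $E$,

$$
\partial_EF_E(s)=\hat m(s)\,\partial_E\mathcal L^j_E/p_j .
$$

Integrating from $E=0$ shows that $F_E(s)$ is a function of $s$ times a function of $E$. The ratio of its coefficients of $E$ and $\sqrt E$ must then be independent of $s$. By Eq. (S6), this ratio is a nonzero constant times $\omega^{-1/2}$. Hence $\omega$ is constant on the stroke.

**Mean and variance.** In linear response, the unique minimizers of the variance and the mean on a stroke are $m\propto\sqrt{b_2}$ and $m\propto\sqrt{b_2/T}$, respectively [5,6]. Here $b_2\propto T^2\kappa^2/\omega$. For constant $\omega$, the first minimizer coincides with $\hat m_*$. The second does so only if $T$ is also constant. But constant $T$ and $\omega$ imply constant $\lambda_w$, which contradicts $\kappa\ne0$. This completes the proof of statements 1–3.

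### E. Comparison with the variance-optimal Carnot schedule

On an isotherm of the harmonic trap, let $e=\gamma E/\lambda_w$, so that $|\kappa|\,ds=|de|/e$. Equation (13) shows that the optimal duration of the stroke is proportional to $T|\Delta\psi_\pm(e)|$, where $\Delta$ is the difference between its end points. Equation (15) integrates to

$$
\mathcal L_E=\sum_{\rm isotherms}T\,\Big|\Delta\Big(\sqrt{e(1+e)}+\operatorname{arsinh}\sqrt e\Big)\Big| .
$$

For the parameters in the main text and $E=0.1\ \mathrm{ms}^{-1}$, $e$ lies between $0.0420$ and $0.1355$ on the hot stroke. The overdamped isentropes multiply $e$ by $T_h/T_c=1.75$, so it lies between $0.0735$ and $0.2371$ on the cold stroke. This gives

$$
\mathcal L_E\simeq0.340\,T_h+0.462\,T_c\simeq1.057\,T_c .
$$

The hot and cold durations are in the ratio $0.157:0.424$. Since $\hat m_E$ vanishes on the isentropes, Eq. (6) applies with $\tau_0=102$ ms, whatever their duration. The bound is $\exp(0.53-10.2)<7\times10^{-5}$.

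To derive Eq. (17), let $\sigma_0=T_h/\lambda_{w,0}$ and $\sigma_1=T_h/\lambda_{w,1}$, and let $\tau_0$ be the isothermal time. In the variance-optimal schedule [6], $\sqrt\sigma$ is linear in time on each isotherm, and the compression lasts $\tau_c=\tau_0/(1+\sqrt{T_h/T_c})$. The compression is fastest at its start, where

$$
|\dot\sigma|_{\max}=2\sqrt{\sigma_1}\,(\sqrt{\sigma_1}-\sqrt{\sigma_0})/\tau_c .
$$

During compression, Eq. (14) gives $F_E\ge2\gamma E|\sigma'|$. Apply Eq. (S1) with $E(s)$ supported on a short initial part of this stroke, and with $\int2\gamma E|\sigma'|\,ds$ slightly above $a$. Shrinking the support gives

$$
J_{\rm var}(a)\le\frac a{2\gamma\,\tau_0|\dot\sigma|_{\max}} .
$$

Equation (15) gives $E(a)/a\to1/[2\gamma(\sigma_1-\sigma_0)]$ as $a\to\infty$. Dividing the two expressions yields Eq. (17).

### F. Stochastic entropy

If $X_u=-\ln p_t$ is defined with the actual density $p_t$, the loss (1) becomes

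$$
\tilde A=A+\int_0^\tau dt\,\dot T\,\ln\frac{p_t(x_t)}{\pi_s(x_t)} .
$$

Consider slow schedules, $m\ge\delta\tau$, for which $\dot s=O(1/\tau)$.

In class (J), the spectral gap gives $\max_x|p_t/\pi_s-1|=O(1/\tau)$. Hence $|\tilde A-A|=O(1/\tau)$ on every trajectory.

For the harmonic trap, $p_t$ is a centered Gaussian with variance $\sigma+O(1/\tau)$. Hence $|\tilde A-A|\le C\tau^{-2}\int(1+z^2)\,dt$. Repeating Eq. (9) with the weight $\exp(c\int z^2dt)$, for a small fixed $c>0$, bounds the mean of this weight by $e^{C\tau}$. Therefore $P(|\tilde A-A|>\epsilon)\le e^{-c'\tau^2}$ for large $\tau$.

In both cases the difference does not affect the exponents. Bound (ii) still limits the exponent of $\tilde A$ to $E(a)$, and the schedules $m=\tau[(1-\delta)\hat m_E+\delta]$ approach this value as $\delta\to0$. The finite-time bound (6) is asserted for $A$ only.
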